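\documentclass[aps,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Exponentially fast-forwarded Hamiltonian simulation for 3D elastic wave equations in layered media with physical boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum circuits for the velocity--stress form of the three-dimensional elastic wave equation whose size is polylogarithmic in the simulation time, the grid size, and the inverse error.
Earlier explicit circuits for this equation take time steps, so their size is polynomial in the number of cells that a wave crosses. Fourier methods avoid time steps but need an explicit symbol, which is not available in the presence of material interfaces or free surfaces.
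Our circuits apply to $K$ horizontal layers with arbitrary anisotropy and attenuation, bounded above and below by traction-free, clamped, or impedance surfaces.
With $N=2^n$ grid points per axis, time $T$, error $\epsilon$, and a bound $\Lambda$ on the norm of the generator, they use $Kn\ell^2\operatorname{polylog}\ell$ gates, where $\ell\approx\log(N\Lambda T/\epsilon)$. No oracle is assumed.
The construction has two parts. The Cayley transform of a piecewise constant block tridiagonal Hamiltonian factors exactly into $2n$ multiplexed gates of constant size, and $O(\ell)$ adaptively chosen Cayley transforms suffice to implement the time evolution.
A counting argument shows that the linear dependence on $K$ is optimal up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}
Wave equations are among the most expensive partial differential equations (PDEs) to solve numerically, because every wavelength must be resolved over the whole distance that the wave travels.
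The elastic wave equation, which underlies seismology and the ultrasonic testing of materials, is a typical case~\cite{AkiRichards}.
Its standard model problem is a stack of horizontal layers below a traction-free surface~\cite{Kennett}.
The interfaces and the surface convert compressional waves into shear waves and support the guided waves of Rayleigh, Love, and Lamb.
A grid with $N$ points per axis carries $9N^3$ unknowns, while a quantum state stores them in $O(\log N)$ qubits.

Quantum algorithms for such problems either reduce the discretized PDE to a linear system~\cite{HHL} or treat the semidiscrete equation as a Schr\"odinger equation.
The second route is natural for waves, since the energy supplies a conserved norm~\cite{Costa,Babbush,Bosch,Jennings}.
Dissipation can be included through Schr\"odingerization~\cite{JinLiuYu} or linear combination of Hamiltonian simulation (LCHS)~\cite{LCHS}.

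Several recent works give gate counts for explicit circuits.
Building on Ref.~\cite{Sato}, Nakanishi, Yano, and Sato~\cite{NYS} simulate the three-dimensional velocity--stress system in a homogeneous medium with zero ghost values.
Their second-order Trotter circuit has
\begin{equation}\label{eq:nys}
O\big(n^{7/2}(vT/h)^{3/2}\epsilon^{-1/2}\big)
\end{equation}
CNOT gates, where $N=2^n$, $h$ is the grid spacing, and $v$ bounds the wave speed.
They leave physical boundary conditions and spatially varying materials open.
Jin and Zhang~\cite{JinZhang} add sources and Dirichlet, Neumann, and impedance conditions in homogeneous media, and Nguyen and Tura~\cite{NguyenTura} add absorbing layers.
Shokry \emph{et al.}~\cite{Shokry} treat scalar waves with a piecewise linear speed on $K$ segments, with $O(Kn)$ gates per time step.
These circuits all advance in time steps.
Quantum signal processing~\cite{LowChuang} would improve their scaling, but its cost is still linear in $vT/h$, which is of order $N$ for a single crossing of the domain.

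Simulation at a cost sublinear in time is called fast-forwarding~\cite{AtiaAharonov,GuSommaSahinoglu}. It is impossible for black box sparse Hamiltonians~\cite{BACS}.
For waves it has been obtained by diagonalizing constant coefficient operators with the Fourier, sine, or cosine transform~\cite{AnLiuWangZhao,Shringi,Li}; see also Ref.~\cite{Lubasch}.
As Li~\cite{Li} points out, this relies on separability and an explicit symbol.
The method can be adapted to the Hamiltonian of Ref.~\cite{NYS}, but it does not extend to a free plate or a stack of layers, whose frequencies are roots of transcendental equations.

In this work, we show that the layered problem can nevertheless be fast-forwarded exponentially.
For $K$ anisotropic and attenuating layers with traction-free, clamped, or impedance surfaces, we implement the propagator with
\begin{equation}\label{eq:intro-main}
\Ot(Kn\ell^2)\ \text{gates},\qquad \ell:=n+\Big\lceil\log_2\frac{2+\Lambda T}{\epsilon}\Big\rceil .
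\end{equation}
Here $\Lambda$ bounds the norm of the generator, and $\Ot$ hides powers of $\log\ell$ only.
The Hamiltonian of Ref.~\cite{NYS} is the case $K=1$, $\Lambda=3v/h$, so Eq.~\eqref{eq:intro-main} improves on Eq.~\eqref{eq:nys} exponentially in both $vT/h$ and $1/\epsilon$.
To our knowledge, no previous circuit has a size sublinear in $vT/h$ for elastic waves in three dimensions with an interface or a free surface.

The circuit measures the frequency coherently, applies the corresponding phase, and undoes the measurement.
Atia and Aharonov~\cite{AtiaAharonov} showed that exponentially precise energy measurement is equivalent to exponential fast-forwarding. Our contribution is a way to perform this measurement without knowing any eigenvalue or eigenvector.
First, we turn the orthogonal cyclic reduction that Wright~\cite{Wright} developed for boundary value problems into an exact circuit for Cayley transforms.
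Second, we locate the eigenvalue by an adaptive sequence of Hadamard tests on these transforms.
This search borrows from iterative phase estimation~\cite{Kitaev} and from noisy binary search with backtracking~\cite{Feige}.
Resolvents have also been used for quantum eigenvalue estimation in Refs.~\cite{Kyriienko,Alase}, where they are realized by Hamiltonian simulation or linear system solvers.
Dissipation is handled with the LCHS identity of An, Liu, and Lin~\cite{LCHS}.

Section~\ref{sec:prelim} sets up the semidiscrete layered system.
Section~\ref{sec:circuit} builds the circuit, bounds its error and size, and proves the lower bound.
Section~\ref{sec:conclusion} discusses limitations, and the appendices contain two deferred proofs.
The results are analytical, and we report no numerical experiments.

\section{Preliminaries}\label{sec:prelim}
This section extends the discretization of Ref.~\cite{NYS} to layered media and physical surfaces, and puts it in Schr\"odinger form by the energy scaling of Ref.~\cite{Bosch}.

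Collect the velocity $\bm v$ and the stress $\bm\sigma=(\sigma_{11},\sigma_{22},\sigma_{33},\sigma_{12},\sigma_{13},\sigma_{23})$ in $\bm w=(\bm v;\bm\sigma)$.
In a medium that varies with the depth $x_3$,
\begin{equation}
B(x_3)\,\partial_t\bm w=\sum_{\alpha=1}^3A^{(\alpha)}\partial_\alpha\bm w-R(x_3)\bm w,
\qquad
A^{(\alpha)}=\begin{bmatrix}0&C^{(\alpha)}\\ (C^{(\alpha)})^{\mathsf T}&0\end{bmatrix},
\qquad
B=\begin{bmatrix}\rho I_3&0\\0&S\end{bmatrix}.
\end{equation}
The $3\times6$ matrix $C^{(\alpha)}$ extracts the traction, $C^{(\alpha)}\bm\sigma=(\sigma_{1\alpha},\sigma_{2\alpha},\sigma_{3\alpha})$, so $C^{(\alpha)}(C^{(\alpha)})^{\mathsf T}=I_3$.
The density $\rho$ is positive, and the compliance $S$ is any real symmetric positive definite matrix.
The real symmetric matrix $R\succeq0$ describes attenuation, for example viscous drag or Maxwell viscoelasticity.

We use $N=2^n\ge4$ points per axis with spacing $h$.
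For $\alpha=1,2$, let $D^{(\alpha)}$ be the central difference $(q_{i+1}-q_{i-1})/(2h)$ along axis $\alpha$, with either periodic or zero ghost values.
Let $\bm w_j$ denote the field on the plane with depth index $j\in\{0,\dots,N-1\}$.
The semidiscrete system is
\begin{equation}\label{eq:semi}
B_j\dot{\bm w}_j=\sum_{\alpha=1}^2A^{(\alpha)}D^{(\alpha)}\bm w_j+A^{(3)}\frac{\bm w_{j+1}-\bm w_{j-1}}{2h\omega_j}-R_j\bm w_j,
\qquad
\bm w_{-1}=\Theta_-\bm w_0,\quad \bm w_N=\Theta_+\bm w_{N-1}.
\end{equation}
The medium has \emph{$K$ layers} if $(B_j,R_j)$ is constant on each of $K$ intervals that partition the depth indices. The thicknesses and contrasts are arbitrary.

The weight $\omega_j$ equals $1$ for $0<j<N-1$. On each of the two horizontal surfaces we allow any of the following choices.
\begin{enumerate}
\item[(i)] Zero ghost values, as in Ref.~\cite{NYS}: $\omega=1$ and $\Theta_\pm=0$.
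\item[(ii)] A clamped surface, $\bm v=0$: $\omega=\frac12$ and $\Theta_\pm=\diag(-I_3,I_6)$.
\item[(iii)] An impedance surface, $\pm C^{(3)}\bm\sigma=-Z_\pm\bm v$ with real symmetric $Z_\pm\succeq0$: $\omega=\frac12$ and
\begin{equation}
\Theta_\pm=\begin{bmatrix}I_3&0\\ \mp2(C^{(3)})^{\mathsf T}Z_\pm&-I_6\end{bmatrix}.
\end{equation}
The case $Z_\pm=0$ is the traction-free surface.
\end{enumerate}
Choices (ii) and (iii) are summation-by-parts closures with a boundary penalty~\cite{Carpenter}.
In both, $A^{(3)}\Theta_\pm\bm w=A^{(3)}\bm w$ holds exactly when $\bm w$ satisfies the boundary condition, and Eq.~\eqref{eq:semi} then contains the one-sided difference at the surface.
The symmetric part of $\pm A^{(3)}\Theta_\pm$ vanishes in cases (i) and (ii) and equals $\diag(-2Z_\pm,0)$ in case (iii).

Set $\widehat B_j:=\omega_jB_j$ and $\bm u_j:=\widehat B_j^{1/2}\bm w_j$, so that $\norm{\bm u}^2$ is proportional to the discrete energy.
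Define the following operators on the depth and component indices:
\begin{align}
\mathcal M_\alpha&:=\bigoplus_jB_j^{-1/2}A^{(\alpha)}B_j^{-1/2}\qquad(\alpha=1,2),\\
G_{j,j\pm1}&:=\pm\frac1{2h}\widehat B_j^{-1/2}A^{(3)}\widehat B_{j\pm1}^{-1/2},
\qquad G_{jj}:=-B_j^{-1/2}R_jB_j^{-1/2}.
\end{align}
The diagonal blocks of $G$ at $j=N-1$ and $j=0$ also receive the terms $\pm\frac1{2h}\widehat B_j^{-1/2}A^{(3)}\Theta_\pm\widehat B_j^{-1/2}$, with the upper and lower sign respectively.
Write $G=-i\mathcal H_3-\mathcal R$ with $\mathcal H_3$ and $\mathcal R$ Hermitian.
The off-diagonal part of $G$ is anti-Hermitian, so $\mathcal R$ is block diagonal, and the preceding paragraph gives $\mathcal R\succeq0$.
With the Hermitian operators $X_\alpha:=ihD^{(\alpha)}$, which have norm at most $1$, Eq.~\eqref{eq:semi} becomes
\begin{equation}\label{eq:schr}
\dot{\bm u}=-(i\mathcal H+\mathcal R)\bm u,\qquad
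\mathcal H=\frac1h\big(X_1\otimes\mathcal M_1+X_2\otimes\mathcal M_2\big)+\mathcal H_3 .
\end{equation}
We pad all $9\times9$ blocks with zeros to size $16$, so that $\bm u$ is stored in $3n+4$ qubits.
Fix a number
\begin{equation}
\Lambda\ge\frac{\norm{\mathcal M_1}+\norm{\mathcal M_2}}h+\norm{\mathcal H_3}+\norm{\mathcal R}.
\end{equation}
With $v:=\max_{j,j'}\rho_j^{-1/2}\norm{S_{j'}^{-1/2}}$, one can take $\Lambda=O(v/h)+\norm{\mathcal R}$.
For one layer, $R=0$, and zero ghost values on all faces, $\mathcal H$ is the Hamiltonian of Ref.~\cite{NYS}, and $\Lambda=3v/h$ is admissible.

The structure we exploit is the following.
Let $b$ be a fixed power of two.
A \emph{$K$-chain} is a Hermitian matrix $X$ on $\mathbb C^N\otimes\mathbb C^b$ of the form
\begin{equation}
(Xu)_j=X_j^-u_{j-1}+X_j^0u_j+X_j^+u_{j+1}\qquad(\text{indices modulo }N),
\end{equation}
whose triples $(X_j^-,X_j^0,X_j^+)$ are constant on each of $K$ intervals, called \emph{runs}, that partition $\{0,\dots,N-1\}$.
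The operators $X_1$ and $X_2$ are $3$-chains with $b=1$.
For real $\mu_1,\mu_2,k$, the operator
\begin{equation}\label{eq:fiber}
H(\mu_1,\mu_2,k):=\frac{\mu_1\mathcal M_1+\mu_2\mathcal M_2}h+\mathcal H_3+k\mathcal R
\end{equation}
is an $O(K)$-chain with $b=16$, and its runs do not depend on $\mu_1,\mu_2,k$.

Circuits consist of CNOT and single qubit gates, and we count both kinds.
The layer positions, together with $O(\ell)$-bit approximations of the distinct blocks of $\mathcal M_\alpha/(h\Lambda)$, $\mathcal H_3/\Lambda$, and $\mathcal R/\Lambda$, are classical data built into the circuit.
Arithmetic, square roots, and trigonometric functions and their inverses can be evaluated to $p$ bits in $p\operatorname{polylog}p$ bit operations~\cite{Brent}.
They therefore have Boolean circuits~\cite{PippengerFischer}, and reversible circuits~\cite{Bennett}, of size $\Ot(p)$.

\section{Quantum Circuit Implementation}\label{sec:circuit}
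The elementary operation of our circuit is the Cayley transform of a Hermitian matrix $X$,
\begin{equation}
\mathcal C_X(z):=(X-\bar z)(X-z)^{-1},\qquad z=E+i\eta,\quad\eta>0 .
\end{equation}
It is unitary, and its eigenphase winds once around the circle as the eigenvalue of $X$ crosses a window of width about $\eta$ around $E$.
It therefore resolves energies on the scale $\eta$.
For a chain, we will implement it at a cost that is only logarithmic in $1/\eta$.

\subsection{Quantum circuit for time evolution by Cayley transforms}

\subsubsection{The Cayley transform of a chain}
Let $X$ be a $K$-chain, let $z$ be nonreal, and put $d:=2b$.
We compute a QR factorization of $X-z$ by orthogonal cyclic reduction~\cite{Wright}.

For $g=0,\dots,N/2-1$, let row group $g$ consist of the sites $2g$ and $2g+1$, and let column group $g$ consist of the unknowns $y_g:=(u_{2g-1},u_{2g})$.
Group indices are taken modulo $N/2$, and $\Pi$ denotes the permutation with $u=\Pi y$.
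Row group $g$ of $(X-z)\Pi y$ equals $L_gy_g+P_gy_{g+1}$, where
\begin{equation}
L_g=\begin{bmatrix}X^-_{2g}&X^0_{2g}-z\\0&X^-_{2g+1}\end{bmatrix},\qquad
P_g=\begin{bmatrix}X^+_{2g}&0\\X^0_{2g+1}-z&X^+_{2g+1}\end{bmatrix}.
\end{equation}

The reduction has stages $s=0,\dots,n-1$.
Before stage $s$, the \emph{active} row groups are the multiples $g$ of $2^s$, and they have the form $L_gy_g+P_gy_{g+2^s}$.
For $s\le n-2$, pair each multiple $g$ of $2^{s+1}$ with $g':=g+2^s$.
These two row groups involve only $(y_g,y_{g'},y_{g+2^{s+1}})$.
A fixed sequence of Givens rotations and phases gives a $2d\times2d$ unitary $Q_{s,g}$ with
\begin{equation}\label{eq:local}
Q_{s,g}\begin{bmatrix}L_g&P_g&0\\0&L_{g'}&P_{g'}\end{bmatrix}
=\begin{bmatrix}L_g^{\rm new}&0&P_g^{\rm new}\\ *&\Gamma_{g'}&*\end{bmatrix},
\end{equation}
where $\Gamma_{g'}$ is upper triangular with nonnegative diagonal.
Group $g$ stays active with the new blocks, and group $g'$ is retired.
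Before the last stage only group $0$ is active, and it equals $(L_0+P_0)y_0$.
Stage $n-1$ retires it with a $d\times d$ unitary $Q_{n-1,0}$ that brings $L_0+P_0$ to the same triangular form.

Let $\mathcal Q_s$ be the direct sum of the $Q_{s,g}$ and of the identity on the groups retired earlier. Set $\mathcal Q(z):=\mathcal Q_{n-1}\cdots\mathcal Q_0$.
In terms of qubits, $\mathcal Q_s$ for $s\le n-2$ acts on the block register, the lowest bit of the site index, and bit $s$ of $g$.
It is conditioned on the lower bits of $g$ being zero, and the higher bits select the gate.
The last stage is conditioned on $g=0$.
For $b=16$, each stage has at most six target qubits.

\begin{proposition}[Exact factorization of the Cayley transform]\label{prop:factor}
For every $K$-chain $X$ and nonreal $z$,
\begin{equation}\label{eq:factor}
(X-\bar z)(X-z)^{-1}=\mathcal Q(\bar z)^\dagger\mathcal Q(z).
\end{equation}
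At each stage, the values of $g$ split into at most $2K-1$ intervals, determined by the runs alone, on each of which $Q_{s,g}$ and the blocks in Eq.~\eqref{eq:local} are constant.
\end{proposition}
\begin{proof}
Order both the row groups and the column groups by the stage at which they are retired, breaking ties by index.
A row group retired at stage $s$ has its triangular block in its own column group.
Its other nonzero blocks lie in column groups that are multiples of $2^{s+1}$, and these are retired later.
Hence $\Upsilon(z):=\mathcal Q(z)(X-z)\Pi$ is upper triangular in this order.
Its diagonal is nonnegative, and it is positive because $X-z$ is invertible.
Moreover,
\begin{equation}
\Upsilon(z)^\dagger\Upsilon(z)=\Pi^\dagger\big[(X-E)^2+\eta^2\big]\Pi=\Upsilon(\bar z)^\dagger\Upsilon(\bar z).
\end{equation}
The Cholesky factor is unique, so $\Upsilon(z)=\Upsilon(\bar z)$.
The triangular factors therefore cancel in $(X-\bar z)(X-z)^{-1}$, which proves Eq.~\eqref{eq:factor}.

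For $s\le n-2$, induction shows that the data in Eq.~\eqref{eq:local} depend only on $z$ and on the triples at the sites $2g\le j<2g+2^{s+2}$.
These dyadic intervals partition the sites, and at most $K-1$ of them meet more than one run.
The others form at most $K$ consecutive stretches, each inside one run, and the data agree within a stretch.
The last stage has a single gate.
\end{proof}

We call the intervals of $g$ in Proposition~\ref{prop:factor} \emph{classes}.
Their number is what makes the circuit small: all $2n$ stages are specified by $O(Kn)$ matrices of constant size.

\subsubsection{Eigenvalue estimation by a random walk of the shift}
Now let $X$ be any Hermitian matrix with $\norm X\le1$.
We define a circuit $V$ with $M$ rounds, which maintains a shift $z=E+i\eta$ starting from $z_0=i$.
Each round uses two fresh qubits $o_1,o_2$ and performs the following steps.
\begin{enumerate}
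\item Prepare both qubits in $\ket+$.
\item Apply $\mathcal C_X(z)$ controlled on $o_2$, and multiply the state $\ket{11}$ of the two qubits by $-i$.
\item Apply a Hadamard gate to $o_2$.
\item Compute the next shift into a new register, according to
\begin{equation}\label{eq:moves}
(E,\eta)\mapsto
\begin{cases}
(E,\,2\eta),&o_1o_2=00,\\
(E,\,\eta/2),&o_1o_2=01,\\
(E+\frac35\eta,\,\frac45\eta),&o_1o_2=10,\\
(E-\frac35\eta,\,\frac45\eta),&o_1o_2=11.
\end{cases}
\end{equation}
\end{enumerate}
Nothing is measured.
The four moves have equal length in the hyperbolic metric of the upper half-plane, and the first one lets the walk recover from misleading outcomes.

After $m$ rounds, $|E_m|\le2^m$ and $2^{-m}\le\eta_m\le2^m$.
The numbers $10^mE_m$ and $10^m\eta_m$ are integers with $O(m)$ bits. We store these integers, so step 4 is exact and takes $O(M)$ gates.
The output $\widehat E$ of $V$ is the point of $[-1,1]$ nearest to $E_M$.

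\subsubsection{The full circuit}
Choose a power of two $J$ and put
\begin{equation}\label{eq:nodes}
k_r:=\tan\theta_r,\qquad\theta_r:=\frac{\pi(r+1/2)}J-\frac\pi2,\qquad r=0,\dots,J-1 .
\end{equation}
Then $|k_r|\le J$.
If $\mathcal R=0$, we take $J=1$, so that $k_0=0$.
Let $\tau:=J\Lambda T$.

Let $V_1$ and $V_2$ be the walks for $X_1$ and $X_2$, with outputs $\widehat\mu_1$ and $\widehat\mu_2$.
Let $V_3$, with output $\widehat E$, be the walk for
\begin{equation}
X_3:=\frac{H(\widehat\mu_1,\widehat\mu_2,k_r)}{J\Lambda},
\end{equation}
where $\widehat\mu_1$, $\widehat\mu_2$, and $r$ are read from registers. By the choice of $\Lambda$, we have $\norm{X_3}\le1$.
The circuit is
\begin{equation}\label{eq:circuit}
\mathcal U:=\mathrm{Had}\;V_1^\dagger V_2^\dagger V_3^\dagger\;e^{-i\tau\widehat E}\;V_3V_2V_1\;\mathrm{Had},
\end{equation}
where $\mathrm{Had}$ applies Hadamard gates to the $\log_2J$ qubits that hold $r$.
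The middle factor is a product of single qubit phase gates on the binary digits of $10^M\widehat E$.
The circuit contains $6M$ controlled Cayley transforms.

\subsection{Complexity and Error Analysis}
We first bound the error of the walk and the cost of one Cayley transform, and then combine them into a global gate count.

\subsubsection{Error of the random walk}
\begin{proposition}[Exponential convergence]\label{prop:walk}
Let $X\psi=\lambda\psi$ with $\norm X\le1$ and $\norm\psi=1$.
Then $V(\ket0\otimes\psi)=\sum_oa_o\ket o\otimes\psi$, where $o$ runs over the records of outcomes and shifts, and
\begin{equation}
\sum_o|a_o|^2\,|\widehat E(o)-\lambda|\le(7/8)^M .
\end{equation}
\end{proposition}
\begin{proof}
Every Cayley transform acts on $\psi$ as a phase, which gives the product form.
Earlier outcomes are used only as controls, so $|a_o|^2$ is the law of a Markov chain for the shift.

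Fix the current shift and put $x:=(\lambda-E)/\eta$.
The eigenvalue of $\mathcal C_X(z)$ on $\psi$ is
\begin{equation}
\gamma=\frac{x+i}{x-i}=\frac{x^2-1}{x^2+1}+i\,\frac{2x}{x^2+1}.
\end{equation}
The outcome $o_1o_2$ has amplitude $\big(1+(-1)^{o_2}(-i)^{o_1}\gamma\big)/\sqrt8$.
Its probability is thus $(1+\xi)/4$, where
\begin{equation}
\xi=\operatorname{Re}\gamma,\ -\operatorname{Re}\gamma,\ \operatorname{Im}\gamma,\ -\operatorname{Im}\gamma
\qquad\text{for}\qquad o_1o_2=00,\ 01,\ 10,\ 11 .
\end{equation}
Consider the potential
\begin{equation}
\Phi:=\frac{|\lambda-z|^2}\eta=\eta(1+x^2)\ge2|\lambda-E| .
\end{equation}
After the four moves in Eq.~\eqref{eq:moves}, the new potential $\Phi'$ equals $\eta$ times
\begin{equation}
2+\frac{x^2}2,\qquad\frac12+2x^2,\qquad\frac54(1+x^2)-\frac32x,\qquad\frac54(1+x^2)+\frac32x,
\end{equation}
respectively. In every case $\Phi'=(\frac54-\frac34\xi)\Phi$.
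Summing over the four outcomes gives $\sum\xi=0$ and $\sum\xi^2=2|\gamma|^2=2$. Hence $\mathbb E\,\xi=\frac12$, and
\begin{equation}
\mathbb E[\Phi'\mid z]=\tfrac78\,\Phi .
\end{equation}
Since $\Phi_0=1+\lambda^2\le2$, we obtain $\mathbb E|E_M-\lambda|\le\frac12\mathbb E\,\Phi_M\le(7/8)^M$.
Projecting $E_M$ onto $[-1,1]$ does not increase its distance from $\lambda$.
\end{proof}

No spectral gap is needed in Proposition~\ref{prop:walk}.
The next lemma converts it into an operator bound.

\begin{lemma}[Control by an eigenvalue]\label{lem:control}
Let $X=\sum_\lambda\lambda\,\mathcal P_\lambda$ be a spectral decomposition with $\norm X\le1$.
For $\mu\in[-1,1]$, let $F(\mu)$ be unitaries on another register with $\norm{F(\mu)-F(\mu')}\le\tau|\mu-\mu'|$.
Put $F(X):=\sum_\lambda\mathcal P_\lambda\otimes F(\lambda)$.
Then every unit vector $\phi$ satisfies
\begin{equation}
\norm{V^\dagger F(\widehat E)V(\ket0\otimes\phi)-\ket0\otimes F(X)\phi}^2\le2\tau\,(7/8)^M .
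\end{equation}
\end{lemma}
\begin{proof}
Write $\phi=\sum_i\psi_i\otimes\phi_i$, where the $\psi_i$ are orthonormal eigenvectors of $X$ with eigenvalues $\lambda_i$.
Multiplying the difference by the unitary $V$ gives
\begin{equation}
\sum_{i,o}a_o^{(i)}\ket o\otimes\psi_i\otimes\big[F(\widehat E(o))-F(\lambda_i)\big]\phi_i .
\end{equation}
The terms are mutually orthogonal, and
$\norm{F(\widehat E)-F(\lambda_i)}^2\le\min\{2,\tau|\widehat E-\lambda_i|\}^2\le2\tau|\widehat E-\lambda_i|$.
Now apply Proposition~\ref{prop:walk} and $\sum_i\norm{\phi_i}^2=1$.
\end{proof}

\subsubsection{Cost of one Cayley transform}
The shift is in superposition, so the gates in Proposition~\ref{prop:factor} must be computed by the circuit itself, in finite precision.

\begin{lemma}[Implementation cost for $\mathcal C_X(z)$]\label{lem:cost}
Let $M\ge1$ and $0<\delta<1$. There is $p=O(n+M+\log(1/\delta))$ with the following property.
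Fix the runs of a $K$-chain $X$ with $\norm X\le1$, and let $z=E+i\eta$ satisfy $|E|\le2^M$ and $2^{-M}\le\eta\le2^M$.
Suppose that registers hold $z$ and the entries of the $K$ triples with absolute error at most $2^{-p}$.
Then a circuit with $Knp\operatorname{polylog}p$ gates and ancillas applies a controlled unitary within $\delta$ of $\mathcal C_X(z)$ in operator norm.
It leaves the data registers unchanged and restores its ancillas exactly.
\end{lemma}

The circuit solves Eq.~\eqref{eq:local} once per class and stage, and then applies the stored rotations.
A precision of $p$ bits suffices because the reduction is backward stable and $X-z$ has condition number $2^{O(M)}$.
The proof is in Appendix~\ref{app:precision}.

\subsubsection{Global gate complexity}
For dissipative systems we use Theorem~1 of Ref.~\cite{LCHS}: if $\mathcal H$ is Hermitian, $\mathcal R\succeq0$, and $T\ge0$, then
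\begin{equation}\label{eq:lchs}
e^{-(i\mathcal H+\mathcal R)T}=\int_{\mathbb R}\frac{e^{-iT(\mathcal H+k\mathcal R)}}{\pi(1+k^2)}\,dk .
\end{equation}
The slow decay of this kernel is harmless here, because a large $k$ enters our cost only through its logarithm.

\begin{lemma}[Equal weight quadrature]\label{lem:quad}
Let $0<\epsilon<1$ and $J\ge2^{11}(1+\Lambda T)/\epsilon^3$. With the nodes in Eq.~\eqref{eq:nodes},
\begin{equation}
\Big\lVert e^{-(i\mathcal H+\mathcal R)T}-\frac1J\sum_{r=0}^{J-1}e^{-iT(\mathcal H+k_r\mathcal R)}\Big\rVert\le\frac\epsilon2 .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:quad}. We can now state the main result.

\begin{theorem}[Gate complexity for layered elastic media]\label{thm:main}
Consider Eq.~\eqref{eq:schr} for a medium with $K$ layers and any of the surface conditions (i)--(iii).
Let $T>0$, $0<\epsilon<1$, and $\ell=n+\lceil\log_2((2+\Lambda T)/\epsilon)\rceil$.
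There is an explicit circuit $\widehat{\mathcal U}$ on the $3n+4$ system qubits and $\Ot(K\ell^2)$ ancillas, with
\begin{equation}
\Ot(Kn\ell^2)
\end{equation}
CNOT and single qubit gates, such that
\begin{equation}\label{eq:block}
\norm{(\bra0\otimes I)\,\widehat{\mathcal U}\,(\ket0\otimes I)-e^{-(i\mathcal H+\mathcal R)T}}\le\epsilon .
\end{equation}
If $\mathcal R=0$, no postselection is needed: every unit vector $\phi$ satisfies
\begin{equation}\label{eq:unitary}
\norm{\widehat{\mathcal U}(\ket0\otimes\phi)-\ket0\otimes e^{-i\mathcal HT}\phi}\le\epsilon .
\end{equation}
The implied constants are absolute.
\end{theorem}
\begin{proof}
If $\mathcal R\ne0$, let $J$ be the least power of two allowed by Lemma~\ref{lem:quad}; otherwise $J=1$.
With $\tau=J\Lambda T$, choose
\begin{equation}
M:=\Big\lceil\log_{8/7}\frac{128(1+\tau)}{\epsilon^2}\Big\rceil=O(\ell).
\end{equation}
Each use of Lemma~\ref{lem:control} with Lipschitz constant $\tau$ then has error at most $\epsilon/8$ in norm.

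Assume first that the Cayley transforms are exact, and fix $r$.
We apply Lemma~\ref{lem:control} three times, working outward from the middle of Eq.~\eqref{eq:circuit}.
\begin{enumerate}
\item For fixed $\widehat\mu_1,\widehat\mu_2$, take $X=X_3$ and the scalar $F(\mu)=e^{-i\tau\mu}$. Then $F(X_3)=e^{-iTH(\widehat\mu_1,\widehat\mu_2,k_r)}$.
\item For fixed $\widehat\mu_1$, take $X=X_2$ and $F(\mu)=e^{-iTH(\widehat\mu_1,\mu,k_r)}$.
\item Take $X=X_1$ and $F(\mu)=\exp\!\big[-iT\big(H(\mu,0,k_r)+X_2\otimes\mathcal M_2/h\big)\big]$.
\end{enumerate}
The operator $F(X_2)$ in step 2 is $F(\widehat\mu_1)$ in step 3, and $F(X_1)=e^{-iT(\mathcal H+k_r\mathcal R)}$ by Eqs.~\eqref{eq:schr} and \eqref{eq:fiber}.
In steps 2 and 3 the Lipschitz constant is at most $T\norm{\mathcal M_\alpha}/h\le\tau$, since $\norm{e^{-iA}-e^{-iA'}}\le\norm{A-A'}$ for Hermitian $A,A'$.
Each inner circuit starts with fresh ancillas and is block diagonal in the outer registers, so the three errors add.
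Thus the part of $\mathcal U$ between the Hadamard gates implements $e^{-iT(\mathcal H+k_r\mathcal R)}$, in the sense of Eq.~\eqref{eq:unitary}, with error at most $3\epsilon/8$ for every $r$.

Let $\widehat{\mathcal U}$ be obtained by replacing each of the $6M$ Cayley transforms or their inverses by the circuit of Lemma~\ref{lem:cost} or its inverse, with $\delta=\epsilon/(48M)$.
This adds an error of at most $\epsilon/8$.
For $\mathcal R=0$, Eq.~\eqref{eq:unitary} follows.
In general, the Hadamard gates and the projection onto $r=0$ average over $r$, and Lemma~\ref{lem:quad} adds at most $\epsilon/2$. This proves Eq.~\eqref{eq:block}.

It remains to count resources. The precision in Lemma~\ref{lem:cost} is $p=O(\ell)$.
For each Cayley transform, we compute $p$-bit approximations of $z$ and of the $O(K)$ triples from the registers and the built-in data, and we erase them afterwards.
This takes $\Ot(K\ell)$ gates, including the evaluation of $k_r/J$.
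The transform itself takes $\Ot(Kn\ell)$ gates, and the rest of a round takes $O(\ell)$.
Multiplying by $6M$ gives $\Ot(Kn\ell^2)$.
The records of the walks occupy $O(\ell^2)$ qubits, and the $\Ot(Kn\ell)$ ancillas of Lemma~\ref{lem:cost} are reused.
\end{proof}

In the dissipative case, the block encoding in Eq.~\eqref{eq:block} has normalization one.
Up to $O(\epsilon)$, the probability of finding the ancillas in $\ket0$ is therefore the fraction of the initial energy that remains at time $T$.

\begin{remark}[Physical conditions on all six faces]
Let $\Sigma_1$ reverse the signs of $v_1$, $\sigma_{12}$, and $\sigma_{13}$. It anticommutes with $A^{(1)}$ and commutes with $A^{(2)}$ and $A^{(3)}$.
Suppose that it also commutes with all $B_j$, $R_j$, and $\Theta_\pm$, as it does for lossless isotropic layers with free or clamped surfaces.
A sliding wall, $v_1=\sigma_{12}=\sigma_{13}=0$, corresponds to the ghost values $\bm u_{-1}=\Sigma_1\bm u_0$ and $\bm u_N=\Sigma_1\bm u_{N-1}$ along axis $1$.
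This problem is the restriction of the periodic problem on $2N$ points to the fields with $\bm u_{2N-1-i}=\Sigma_1\bm u_i$.
The embedding uses one new qubit in the state $\ket+$, which controls $n$ bit flips and $\Sigma_1$.
The same applies to axis $2$, and the proof of Theorem~\ref{thm:main} does not need the axes to have equal lengths.
The theorem therefore covers a layered box with sliding side walls.
\end{remark}

\begin{remark}[Constant sources]
Once $J$ and $M$ are fixed, the time enters Eq.~\eqref{eq:circuit} only through the middle phase, and the error bound holds for every $t\in[0,T]$.
The time can thus be held in an $O(\ell)$-qubit register, at the cost of $O(\ell^2)$ controlled phase gates.
Averaging over $J'$ equally spaced midpoints block encodes $T^{-1}\int_0^Te^{-(i\mathcal H+\mathcal R)t}\,dt$ with additional error at most $\Lambda T/(2J')$.
This is $1/T$ times the response operator for a time independent source, and it is obtained within the same gate bound.
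\end{remark}

\subsubsection{Lower bound in the number of layers}
A counting argument of the kind used by Knill~\cite{Knill} shows that the factor $K$ cannot be avoided, even for short times.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $2\le K\le N/2$, $T=h/72$, and $\epsilon=1/2000$.
There is a lossless medium with $K$ layers and $v=1$ for which every circuit satisfying Eq.~\eqref{eq:block}, with any number of ancillas, has
\begin{equation}
\Omega\!\left(\frac{K\log(N/K)}{\log(Kn)}\right)
\end{equation}
gates.
\end{theorem}
\begin{proof}
Take zero ghost values, $S_j=I_6$, $R_j=0$, and $\rho_j\in\{1,4\}$, with $\rho_0=1$ and exactly $K-1$ changes of density.
There are $\binom{N-1}{K-1}\ge(N/K)^{K/2}$ such media, and each has $\norm{\mathcal H}\le3/h$.
The entry of $\mathcal H$ that couples $v_1$ at depth $j$ to $\sigma_{11}$ at the next point along axis $1$ has modulus $\rho_j^{-1/2}/(2h)$.
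Two distinct media therefore satisfy $\norm{\mathcal H-\mathcal H'}\ge1/(4h)$.
Using $\norm{e^{-iA}-I+iA}\le\norm A^2/2$ for Hermitian $A$, we get
\begin{equation}
\norm{e^{-i\mathcal HT}-e^{-i\mathcal H'T}}\ge\frac T{4h}-\frac{9T^2}{h^2}=\frac1{576}.
\end{equation}

Suppose that all these media have circuits with at most $q$ gates.
After relabeling the ancillas, each circuit acts on at most $3n+4+2q$ qubits.
Replace every single qubit gate by the nearest element of a fixed net in $\mathrm U(2)$ of radius $10^{-4}/q$ and size $O(q^4)$.
This changes a circuit by at most $10^{-4}$.
Since $2(\epsilon+10^{-4})<1/576$, distinct media yield distinct rounded circuits.
There are $2^{O(q\log(q+n))}$ rounded circuits, so $q\log(q+n)=\Omega(K\log(N/K))$.
If $q\le Kn$, then $\log(q+n)=O(\log(Kn))$ and the claim follows.
If $q>Kn$, it is immediate.
\end{proof}

\subsubsection{Comparison with time stepping for the same semidiscrete system}
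Table~\ref{tab:complexity} compares the bounds.
For quantum signal processing, we combine the query bound of Ref.~\cite{LowChuang} with a block encoding of the difference operators by shift circuits of $O(n)$ gates~\cite{Camps}.

\begin{table}[t]
\centering
\caption{Gate counts for error $\epsilon$ in operator norm, with $\kappa=vT/h$ and $\ell$ as in Eq.~\eqref{eq:intro-main}. The first four rows refer to the same Hamiltonian, for which $\ell=O(n+\log((2+\kappa)/\epsilon))$.}
\label{tab:complexity}
\begin{tabular}{@{}lll@{}}
\toprule
Method & Medium and boundary & Gates\\
\midrule
First-order Trotter~\cite{NYS} & homogeneous, zero ghost values & $O(n^3\kappa^2/\epsilon)$\\
Second-order Trotter~\cite{NYS} & homogeneous, zero ghost values & $O(n^{7/2}\kappa^{3/2}\epsilon^{-1/2})$\\
Quantum signal processing & homogeneous, zero ghost values & $O(n[\kappa+\log(1/\epsilon)])$\\
Theorem~\ref{thm:main} & homogeneous, zero ghost values & $\Ot(n\ell^2)$\\
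\midrule
Theorem~\ref{thm:main} & $K$ layers, attenuation, surfaces (i)--(iii) & $\Ot(Kn\ell^2)$\\
Theorem~\ref{thm:lower} & $K$ layers, worst case & $\Omega(K\log(N/K)/\log(Kn))$\\
\bottomrule
\end{tabular}
\end{table}

Consider a fixed accuracy and a time in which the wave crosses the domain once, so that $\kappa=\Theta(N)$.
The second-order Trotter bound is then $O(N^{3/2}n^{7/2})$, and quantum signal processing uses $O(Nn)$ gates.
Theorem~\ref{thm:main} gives $\Ot(n^3)$ gates for one layer and $\Ot(Kn^3)$ gates for $K$ layers.
These bounds are unchanged if $\Lambda T$ and $1/\epsilon$ are any fixed powers of $N$.
A classical method that stores the field needs $\Omega(N^3)$ operations.
As in Ref.~\cite{NYS}, this comparison concerns the propagator only. It excludes state preparation, readout, and spatial discretization error, and it does not establish an end-to-end speedup.

\section{Conclusion}\label{sec:conclusion}
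We have shown that the three-dimensional elastic wave equation in a stratified medium can be simulated without time steps.
The circuit has $\Ot(Kn\ell^2)$ gates, where $\ell$ is logarithmic in the grid size, the simulation time, and the inverse error.
It allows arbitrary anisotropy and contrast, attenuation, and traction-free, clamped, or absorbing horizontal surfaces.
Its dependence on the number of layers is optimal up to logarithmic factors.

The argument rests on two exact identities.
The matrices $X-z$ and $X-\bar z$ have the same triangular factor, so their quotient is a short product of small unitaries.
One Hadamard test on this quotient lowers the potential $|\lambda-z|^2/\eta$ by a factor of $7/8$ in expectation.
Neither identity is specific to elasticity, and both apply to other layered systems whose reduced operators are chains.

There are two main limitations.
First, the circuit performs reversible arithmetic on $\Ot(K\ell^2)$ ancillas, and we have not optimized its constants.
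The Trotter circuits of Ref.~\cite{NYS} need no ancillas and should remain preferable for small grids and short times.
Second, the material may vary in only one direction, and the side walls must be periodic, sliding, or given by zero ghost values.
Lateral heterogeneity and traction-free side walls break the reduction to a chain.
By Lemma~\ref{lem:control}, an efficient circuit for their Cayley transforms would fast-forward these problems as well. Whether one exists for a cube with six free faces remains open.

\appendix
\section{Deferred Proof for the Cost of the Cayley Transform}\label{app:precision}
We need one auxiliary lemma, which replaces the uniqueness of the Cholesky factor in finite precision.

\begin{lemma}\label{lem:tri}
Let $W$ be an $m\times m$ unitary matrix, and let $\Xi$ be upper triangular with positive diagonal.
If $\norm{W-\Xi}\le\beta\le\frac12$, then $\norm{W-I}\le(3m+1)\beta$.
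\end{lemma}
\begin{proof}
We have $\norm{\Xi^{-1}}\le2$, so $\norm{\Xi^{-1}-W^\dagger}=\norm{\Xi^{-1}(W-\Xi)W^\dagger}\le2\beta$.
Hence $\norm{\Xi^\dagger-\Xi^{-1}}\le3\beta$.
Since $\Xi^{-1}$ is upper triangular, the entries of $\Xi^\dagger-\Xi^{-1}$ below the diagonal are the conjugates of the entries of $\Xi$ above the diagonal.
On the diagonal, $|\Xi_{ii}-1|\le|\Xi_{ii}-1/\Xi_{ii}|$.
Thus every entry of $\Xi-I$ has modulus at most $3\beta$, and $\norm{\Xi-I}\le3m\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Put $Y:=2^{-M-2}(X-z)\Pi$ and $Y':=2^{-M-2}(X-\bar z)\Pi$.
Then $\mathcal C_X(z)=Y'Y^{-1}$, and the singular values of $Y$ and $Y'$ lie in $[\varsigma,1]$ with $\varsigma:=2^{-2M-2}$.
We carry out the reduction on fixed-point numbers with $p$ fractional bits. Constants below depend only on $b$.

\emph{One local step.}
Let $\mathsf Z$ be the $2d\times3d$ matrix on the left of Eq.~\eqref{eq:local}, with entries of modulus $O(1)$.
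For $t=1,\dots,d$, treat column $t$ of the middle block with row $d+t$ as the pivot.
First make the entries of this column in rows $1,\dots,d$ and $d+t,\dots,2d$ real and nonnegative by phases.
Then rotate each of these entries into the pivot.
The rows involved vanish in the earlier columns of the middle block, so earlier zeros and pivots are preserved.

Each angle is computed to within $2^{-p}$, and it is set to zero if the entries that define it vanish.
Nonzero entries have modulus at least $2^{-p}$, so $O(p)$ working bits suffice.
The stored angles define an exactly unitary matrix $\widehat Q$.
After each phase or rotation, we round the rows and impose the intended zero or nonnegative entry. This changes the matrix by $O(2^{-p})$.
There are $O(1)$ such operations.
The result $\widehat{\mathsf Z}$ therefore has exactly the form on the right of Eq.~\eqref{eq:local}, and
\begin{equation}\label{eq:localerr}
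\norm{\widehat Q\mathsf Z-\widehat{\mathsf Z}}=O(2^{-p}).
\end{equation}
The step has a Boolean circuit of size $\Ot(p)$. The last stage is treated in the same way.

\emph{Accumulated error.}
Let $Y_0$ be the matrix assembled from the rounded data, so that $\norm{Y_0-Y}=O(N2^{-p})$.
Let $Y_{s+1}$ be obtained from $Y_s$ by replacing each local matrix of stage $s$ by its computed result, and let $\widehat{\mathcal Q}_s$ be the corresponding unitary.
A stage has fewer than $N$ local matrices, so Eq.~\eqref{eq:localerr} gives $\norm{Y_{s+1}-\widehat{\mathcal Q}_sY_s}=O(N2^{-p})$.
For the value of $p$ chosen below, induction shows that $\norm{Y_s}\le2$.
The blocks entering stage $s$ are submatrices of $Y_s$, which justifies the bound $O(1)$ on their entries.

With $\widehat{\mathcal Q}:=\widehat{\mathcal Q}_{n-1}\cdots\widehat{\mathcal Q}_0$, and with primes denoting the same objects for $Y'$, we obtain
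\begin{equation}
\widehat{\mathcal Q}Y=\widehat\Upsilon+\Delta,\qquad
\widehat{\mathcal Q}'Y'=\widehat\Upsilon'+\Delta',\qquad
\norm\Delta,\ \norm{\Delta'}\le\delta_0=O(nN2^{-p}).
\end{equation}
Both $\widehat\Upsilon$ and $\widehat\Upsilon'$ are upper triangular in the order used for Proposition~\ref{prop:factor}, with nonnegative diagonals.
Choose $p=O(n+M+\log(1/\delta))$ so that
\begin{equation}
\delta_0\le\frac{\varsigma\,\delta}{4(3bN+1)} .
\end{equation}
Then $\widehat\Upsilon$ and $\widehat\Upsilon'$ have inverses of norm at most $2/\varsigma$, and their diagonals are positive.

The unitary $W:=\widehat{\mathcal Q}'\,\mathcal C_X(z)\,\widehat{\mathcal Q}^\dagger$ satisfies $W(\widehat\Upsilon+\Delta)=\widehat\Upsilon'+\Delta'$.
Hence
\begin{equation}
\norm{W-\widehat\Upsilon'\widehat\Upsilon^{-1}}=\norm{(\Delta'-W\Delta)\widehat\Upsilon^{-1}}\le\frac{4\delta_0}\varsigma\le\frac\delta{3bN+1}.
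\end{equation}
The matrix $\widehat\Upsilon'\widehat\Upsilon^{-1}$ is upper triangular with positive diagonal.
Lemma~\ref{lem:tri} with $m=bN$ now gives
\begin{equation}
\norm{\mathcal C_X(z)-\widehat{\mathcal Q}'^\dagger\widehat{\mathcal Q}}=\norm{W-I}\le\delta .
\end{equation}

\emph{The circuit.}
The local step is deterministic, so its output is constant on each class.
The classes, and the classes of the previous stage from which each one takes its input, depend only on the runs. They are fixed when the circuit is compiled.
We reversibly compute and store the angles for all $O(Kn)$ classes, for both $z$ and $\bar z$, using $\Ot(Knp)$ gates and ancillas.

To apply stage $s$, we go through its $O(K)$ classes.
For each class we compute a flag, which is set when the control qubit is on, the bits of $g$ below $s$ vanish, and the bits above $s$ belong to that class.
Conditioned on the flag, we copy the angles of the class into a work register, and then we erase the flag.
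This takes $O(K(n+p))$ gates.

Next we apply the $O(1)$ phases and rotations whose angles are in the work register.
Each is a product of $O(p)$ fixed gates on $O(1)$ qubits, one for each bit of the angle.
If no flag was set, all angles are zero and the operation is the identity.
The bits that determine the flags are not targets of this stage, so repeating the copying step clears the work register exactly.

The $2n$ stages of $\widehat{\mathcal Q}'^\dagger\widehat{\mathcal Q}$ take $O(Knp)$ gates in total.
Finally, we uncompute the stored angles.
\end{proof}

\section{Quadrature Error for the Dissipative Propagator}\label{app:quad}
\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Put $U(\theta):=e^{-iT(\mathcal H+\mathcal R\tan\theta)}$.
The substitution $k=\tan\theta$ turns the right side of Eq.~\eqref{eq:lchs} into $\pi^{-1}\int_{-\pi/2}^{\pi/2}U(\theta)\,d\theta$.
The sum in the lemma is the midpoint rule for this integral with $J$ cells.

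Let $m:=\lceil\epsilon J/32\rceil$, so that $m\le J/2$.
Since $U$ is unitary, the $m$ outermost cells at the two ends contribute at most $4m/J\le\epsilon/8+4/J\le\epsilon/4$ to the error.
On the remaining cells, $\cos\theta\ge\sin(\pi m/J)\ge2m/J\ge\epsilon/16$.
There,
\begin{equation}
\norm{U'(\theta)}\le\frac{T\norm{\mathcal R}}{\cos^2\theta}\le\frac{256\Lambda T}{\epsilon^2}.
\end{equation}
Every point is within $\pi/(2J)$ of the midpoint of its cell.
These cells therefore contribute at most $128\pi\Lambda T/(J\epsilon^2)\le\pi\epsilon/16<\epsilon/4$.
\end{proof}

\end{document}
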